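\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\oJ}{\overline{J}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
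\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{Equations of Kalman varieties via diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The matrices having an eigenvector in a fixed subspace $L$ form the
  Kalman variety of $L$. Sam determined its minimal free resolution
  for $\dim L = 2$, and its minimal equations, projective dimension
  and regularity for $\dim L = 3$, thereby settling a conjecture of
  Ottaviani and Sturmfels. We give elementary proofs of both theorems,
  uniformly in the characteristic. For $\dim L = 3$ we restrict the
  equations to diagonal matrices. No information is lost, and the
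  problem becomes one about the values of a binary form at three
  points.
\end{abstract}

\section*{Introduction.}

Let $L$ be a proper subspace of dimension $d$ in an $n$-dimensional
vector space $V$ over any field. The endomorphisms of $V$ with an
eigenvector in $L$ form the Kalman variety. As a set, it is cut out by
the maximal minors of Kalman's observability matrix. Ottaviani and
Sturmfels \cite{OS} showed that these minors generate a prime ideal
when $d=2$. For $d=3$ they predicted that the ideal of the variety has
\[
\binom{n-3}{3}, \qquad 2\binom{n-2}{3}, \qquad 2\binom{n-2}{3}, \qquad
\binom{n-1}{3}
\]
minimal generators in degrees $3,4,5,6$, respectively.

The two main results of Sam \cite[Theorems 3.3 and 3.6]{sam} are the
minimal free resolution for $d=2$ and a proof of this prediction,
together with the projective dimension and the regularity. His method
is to compute syzygies of the normalizations of several Kalman
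varieties by the Kempf--Lascoux--Weyman technique, link the
normalizations by an exact sequence, and determine the cancellations
in the resulting mapping cones. It relies on the Borel--Weil--Bott
theorem, and on a computer calculation in characteristics $2$, $3$ and
$5$. Huang \cite{huang} extended the method to all $d$ in
characteristic $0$. We reprove both of Sam's theorems in full
(Theorem~\ref{thm:two} and Theorem~\ref{thm:three}), without
normalizations, sheaf cohomology or computers. The only resolutions we
quote for them are the Koszul and Eagon--Northcott complexes. We make
no claim about $d \ge 4$.

The main idea, for $d=3$, is to specialize the block of the matrix
that maps $L$ to itself to $\diag(a,b,0)$. The equations become binary
forms in $a,b$. The conditions for such a form to vanish on the
variety are visible at the three points of $\bP^1$ where two
eigenvalues collide, and six explicit families of equations account
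for all the leading terms that these conditions permit. So the
specialized ideal is radical (Proposition~\ref{prop:slice}). An
argument of Hochster and Eagon \cite{HE} then shows that the original
ideal is prime and has the same Betti numbers. The case $d=2$ needs no
specialization. There we restrict to a Segre variety, whose relevance
was already noticed in \cite[\S 3]{OS}.

Section~\ref{sec:prelim} fixes notation and lists the standard facts
that we use. Section~\ref{sec:diag} treats the diagonal
specialization, and Section~\ref{sec:main} proves the two theorems.
Sam's exact sequences play no part in these proofs. They are of
independent interest, so we derive them directly in
Section~\ref{sec:sequences}.

\section{Preliminaries.} \label{sec:prelim}

\subsection{Kalman varieties.} \label{sec:kalman}

All ideals and maps below are defined over the prime field, and our
conclusions descend along field extensions. We therefore assume that
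the ground field $K$ is algebraically closed. Put $m = n-d \ge 1$,
$W = (V/L)^*$, $G = \GL(L) \times \GL(W)$ and $A = \Sym(\End(V)^*)$,
with its standard grading. As in \cite{sam}, $\cK_{s,d,n}$ is the
variety of those $\phi \in \End(V)$ that preserve some $s$-dimensional
subspace of $L$. Its coordinate ring is $\cO_{s,d,n}$, with
normalization $\tilde{\cO}_{s,d,n}$.

Extend a basis of $L$ to a basis of $V$ and write
$\phi = \left(\begin{smallmatrix} \alpha & \beta \\ \gamma &
    \delta \end{smallmatrix}\right)$, where $\alpha$ is $d \times d$
and $\gamma$ is $m \times d$ with rows $\gamma_1, \dots, \gamma_m$.
The entries of $\gamma$ generate the subring $S = \Sym(L \otimes W)$
of $A$. Let $J \subset A$ be the ideal of maximal minors of the {\bf
  reduced Kalman matrix}
\begin{equation} \label{eqn:kalman}
\begin{pmatrix} \gamma \\ \gamma\alpha \\ \vdots \\
  \gamma\alpha^{d-1} \end{pmatrix}.
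\end{equation}
The group $\GL(L)$ acts on each of these minors through $\det L$, and
$J$ is homogeneous in $\alpha$ and in $\gamma$ separately.

By the Cayley--Hamilton theorem, the kernel of \eqref{eqn:kalman} is
the largest $\phi$-invariant subspace of $L$. Hence the zero set of
$J$ is $\cK_{1,d,n}$. This set is irreducible of codimension $m$
\cite[Proposition 1.2]{OS}. Indeed, the pairs consisting of $\phi$ and
an eigenline in $L$ form a vector bundle over $\bP(L)$ of total
dimension $n^2-m$, and it maps onto $\cK_{1,d,n}$ with finite general
fiber.

\subsection{Standard facts.} \label{sec:facts}

We write $\pd$ for projective dimension, $\reg$ for
Castelnuovo--Mumford regularity and $\rD^i$ for divided powers. For a
graded module $M$ over a polynomial ring, $\Tor_i(M)$ means
$\Tor_i(M,K)$. It is the space of generators of the $i$th term of the
minimal free resolution. The following facts hold in every
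characteristic.

\begin{itemize}
\item[(F1)] Let $p \ge q$. The maximal minors of a generic
  $p \times q$ matrix generate a prime ideal with normal quotient.
  This ideal has a linear resolution of length $p-q$, the
  Eagon--Northcott complex \cite[\S 2]{BV}. The minors are a Gr\"obner
  basis for a diagonal term order \cite{sturmfels}. For $d=2$, the
  ideal $I \subset S$ of maximal minors of $\gamma$ has
  $\Tor_i(I) = \det L \otimes \rD^i L \otimes \bigwedge^{i+2} W$.

\item[(F2)] Let $w$ be a column and $u$ a row of new variables. The
  substitution $\gamma = wu$ identifies the quotient of $S$ by the
  $2 \times 2$ minors of $\gamma$ with the Segre ring
  $\bigoplus_e \Sym^e L \otimes \Sym^e W$.

\item[(F3)] For homogeneous ideals in disjoint sets of variables, the
  intersection equals the product. It is resolved by the tensor
  product of the resolutions, so $\pd$ and $\reg$ add.

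\item[(F4)] Passing to an initial ideal, for a weight or a term order,
  does not decrease $\pd$ or $\reg$. Nested homogeneous ideals with
  the same initial ideal are equal. See \cite[\S 8.3]{MS} and
  \cite[Chapter 15]{eisenbud}.

\item[(F5)] For a module with a finite filtration, $\pd$ and $\reg$
  are at most their maxima over the successive quotients. Adjoining a
  variable that acts as zero raises $\pd$ by $1$ and does not change
  $\reg$.
\end{itemize}

\subsection{Reduced linear sections.}

The next lemma is a form of the argument behind the principal radical
systems of Hochster and Eagon \cite{HE}. It is also a relative of
Hironaka's lemma.

\begin{lemma} \label{lem:section}
  Let $T$ be a standard graded $K$-algebra with irreducible spectrum,
  and let $\ell_1, \dots, \ell_r$ be linear forms such that
  $T/(\ell_1, \dots, \ell_r)$ is reduced of dimension at most
  $\dim T - r$. Then $T$ is a domain and $\ell_1, \dots, \ell_r$ is a
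  regular sequence on $T$.
\end{lemma}

\begin{proof}
  Set $T_i = T/(\ell_1, \dots, \ell_i)$. By Krull's theorem, each
  component of $\Spec T_i$ is a cone of dimension at least
  $\dim T - i$. If $\ell_{i+1}$ vanished on one of them, then cutting
  it by the remaining $r-i-1$ forms would give $\dim T_r > \dim T - r$.
  So $\ell_{i+1}$ lies in no minimal prime of $T_i$.

  Suppose that $T_{i+1}$ is reduced. Then each element of the
  nilradical $\mathfrak{n}$ of $T_i$ has the form $\ell_{i+1} f$, and
  $f$ lies in every minimal prime. Thus
  $\mathfrak{n} = \ell_{i+1}\mathfrak{n}$, and $\mathfrak{n} = 0$ by
  Nakayama's lemma. So $T_i$ is reduced and $\ell_{i+1}$ is a
  nonzerodivisor on it. Descending induction on $i$ finishes the
  proof.
\end{proof}

\section{Diagonal matrices.} \label{sec:diag}

In this section $d=3$, and $x,y,z$ are the columns of $\gamma$. Let
$\fx,\fy,\fz \subset S$ be the ideals generated by their entries. Put
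$[xy]_{ij} = x_iy_j - x_jy_i$, let $I_{xy}$ be the ideal of these
minors, and do the same for the other pairs of columns. Let $\Delta$
be the ideal of $3 \times 3$ minors of $\gamma$, and set
\[
X = \fx I_{yz}, \qquad Y = \fy I_{xz}, \qquad Z = \fz I_{xy}, \qquad
P = \fx\fy\fz.
\]
By (F3) we have $P = \fx \cap \fy \cap \fz$ and $X = P \cap I_{yz}$,
and similarly for $Y$ and $Z$. Also $\pd P = 3m-3$ and $\reg P = 3$.
Laplace expansion gives
\begin{equation} \label{eqn:laplace}
x_k[yz]_{ij} - y_k[xz]_{ij} + z_k[xy]_{ij} \in \Delta \subseteq
X \cap Y \cap Z,
\end{equation}
so each of $X,Y,Z$ is contained in the sum of the other two.

\begin{lemma} \label{lem:columns}
  {\rm (a)} $Y \cap Z = \Delta + I_{xy}I_{xz}$.

  {\rm (b)} The ideals $\Delta$, $X$, $Y$, $Z$, $Y \cap Z$ have
  $\pd \le 3m-5$ and $\reg \le 4$. The ideal $Y+Z$ has $\pd \le 3m-4$
  and $\reg \le 4$.
\end{lemma}

\begin{proof}
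  If $m=1$, all of these ideals are zero and there is nothing to
  prove. Let $m \ge 2$.

  (a) Use the lexicographic order with
  $y_1 > \dots > y_m > x_1 > \dots > x_m > z_1 > \dots > z_m$. Since
  $Y \cap Z \subseteq I_{xy} \cap I_{xz}$, its initial ideal is
  contained, by (F1), in
  \[
  Q = (y_ix_j : i<j) \cap (x_jz_k : j<k).
  \]
  The ideal $Q$ is generated by the monomials $y_ix_jz_k$ with
  $i<j<k$ and the products $(y_ix_j)(x_lz_k)$ with $i<j$ and $l<k$.
  These are leading terms of elements of $\Delta + I_{xy}I_{xz}$,
  which is contained in $Y \cap Z$. This proves (a), and shows that
  $Q$ is the initial ideal of $Y \cap Z$.

  (b) By (F1) and (F3), the ideals $X,Y,Z$ have $\pd = 2m-3$ and
  $\reg = 3$, and $\Delta$ is zero or has $\pd = m-3$ and $\reg = 3$.

  For $Y \cap Z$ it suffices to treat $Q$. Consider a monomial in
  which the smallest index of a $y$-variable is $i$ and the largest
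  index of a $z$-variable is $k$. It lies in $Q$ exactly when its
  $x$-part lies in
  \[
  \fb_{ik} = (x_j : j>i) \cap (x_j : j<k) \subset K[x].
  \]
  Multiplying by a variable cannot raise $i$ or lower $k$. So we may
  filter $Q$ by the value of $i-k$, and the quotients are direct sums
  of the modules
  \[
  y_iz_k \, \fb_{ik} \otimes_K K[y_i, \dots, y_m, z_1, \dots, z_k]
  \qquad (i<m,\ k>1),
  \]
  on which the omitted variables act as zero. Hilbert's syzygy theorem
  gives $\pd \fb_{ik} \le m-1$. The two ideals defining $\fb_{ik}$ and
  their sum are generated by variables, so $\reg \fb_{ik} \le 2$ by
  the Mayer--Vietoris sequence. Now (F5) gives $\reg Q \le 4$ and
  $\pd Q \le (m-1)+(m-2)+(m-2) = 3m-5$.

  The bounds for $Y+Z$ follow from
  $0 \to Y \cap Z \to Y \oplus Z \to Y+Z \to 0$.
\end{proof}

Let $R = S[a,b]$, and let $\oJ \subset R$ be the image of $J$ under
the specialization
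\[
\alpha = \diag(a,b,0), \qquad \beta = 0, \qquad \delta = 0.
\]
We view elements of $R$ as polynomials in $a,b$ with coefficients in
$S$. For a binary form $f$, let $\ini(f) = h\,a^pb^q$, with $h \in S$,
be its nonzero term with the highest power of $a$. The ideal $\oJ$ is
generated by binary forms, and $\ini(\oJ)$ denotes its initial ideal
for this weight.

\begin{proposition} \label{prop:slice}
  The ideal $\oJ$ is radical of codimension at least $m$, and
  $\ini(\oJ)$ is the ideal $H$ of $R$ generated by
  \[
  \Delta + aX + b(Y \cap Z) + ab(Y+Z) + a^2bP.
  \]
\end{proposition}

\begin{proof}
  The matrix $\diag(a,b,0)$ has an eigenvector in $\ker\gamma$ exactly
  when the columns of $\gamma$ belonging to some eigenvalue are
  linearly dependent. So the zero set of $\oJ$ is the union of the
  loci $x=0$, $y=0$, $z=0$ and the four loci
  \[
  \begin{array}{ll}
    b=0 \text{ and $y,z$ dependent}, \qquad &
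    a=0 \text{ and $x,z$ dependent}, \\[2pt]
    a=b \text{ and $x,y$ dependent}, &
    a=b=0 \text{ and $x,y,z$ dependent}.
  \end{array}
  \]
  Each has codimension at least $m$. By (F4), it remains to show that
  $\ini(\sqrt{\oJ}) \subseteq H \subseteq \ini(\oJ)$.

  Let $f$ be a nonzero binary form in $\sqrt{\oJ}$. Its vanishing on
  the first three loci says that its coefficients lie in $P$. Since
  the determinantal ideals are prime, its vanishing on the other four
  gives
  \[
  f(1,0) \in X, \qquad f(0,1) \in Y, \qquad f(1,1) \in Z, \qquad
  f(0,0) \in \Delta.
  \]
  Write $\ini(f) = h\,a^pb^q$. If $p=q=0$, then
  $h = f(0,0) \in \Delta$. If $q=0$ and $p \ge 1$, then
  $h = f(1,0) \in X$. If $q \ge 1$ and $p=0$, then
  $h = f(0,1) = f(1,1) \in Y \cap Z$. If $q \ge 1$ and $p=1$, then
  $h = f(1,1) - f(0,1) \in Y+Z$. In the remaining case $q \ge 1$,
  $p \ge 2$, we have $h \in P$. So $\ini(f) \in H$.

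  For the second inclusion, note that the rows of \eqref{eqn:kalman}
  specialize to
  \[
  r_i = (x_i,y_i,z_i), \qquad r_i' = (ax_i,by_i,0), \qquad
  r_i'' = (a^2x_i,b^2y_i,0).
  \]
  Their $R$-span also contains
  \[
  u_i = r_i'' - ar_i' = (0,\,b(b-a)y_i,\,0), \qquad
  v_i = r_i'' - (a+b)r_i' + abr_i = (0,\,0,\,abz_i).
  \]
  Hence $\oJ$ contains the generators $\det(r_i,r_j,r_k)$ of $\Delta$,
  as well as
  \begin{align*}
    g_{ijk} := \det(r_k',r_i,r_j)
      &= a\,x_k[yz]_{ij} - b\,y_k[xz]_{ij}, \\
    x_l\,g_{ijk} - x_k\,g_{ijl} &= b\,[xy]_{kl}[xz]_{ij}, \\
    \det(u_k,r_i,r_j) &= b(a-b)\,y_k[xz]_{ij}, \\
    \det(v_k,r_i,r_j) &= ab\,z_k[xy]_{ij}, \\
    \det(r_i',u_j,r_k) &= ab(b-a)\,x_iy_jz_k.
  \end{align*}
  The leading terms of these five families generate $aX$,
  $bI_{xy}I_{xz}$, $abY$, $abZ$ and $a^2bP$. By
  Lemma~\ref{lem:columns}(a), these and $\Delta$ generate $H$.
\end{proof}

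\section{Kalman varieties.} \label{sec:main}

\subsection{Syzygies for $d=2$.}

\begin{theorem}[{Sam \cite[Theorem 3.3]{sam}}] \label{thm:two}
  For $d=2$, the ideal of $\cK_{1,2,n}$ is $J$. The minimal free
  resolution $\bF_\bullet$ of $\cO_{1,2,n}$ has $\bF_0 = A$ and, for
  $i \ge 1$,
  \[
  \bF_i = \Bigl(\det L \otimes \rD^{i-1}L \otimes
  {\textstyle\bigwedge^{i+1}} W \otimes A(-i-1)\Bigr) \oplus
  \Bigl(\frac{\bigwedge^{i+1}(L \otimes W)}{\rD^{i+1}L \otimes
    \bigwedge^{i+1}W} \otimes A(-i-2)\Bigr).
  \]
  Here $\bigwedge^{i+1} W = 0$ for $i \ge n-2$. The projective
  dimension is $2n-5$ and the regularity is $2$.
\end{theorem}

\begin{proof}
  Let $x,y$ be the columns of $\gamma$, let $\fx,\fy \subset S$ be the
  ideals of their entries, and let $I$ be the ideal of $2 \times 2$
  minors of $\gamma$. On $\cK_{1,2,n}$ we can write $\gamma = wu$ as
  in (F2). A point with $\gamma = wu \ne 0$ lies on $\cK_{1,2,n}$
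  exactly when $\alpha$ preserves $\ker u$, that is, when
  $\theta = \det\left(\begin{smallmatrix} u \\
      u\alpha \end{smallmatrix}\right)$ vanishes. The polynomial
  $\theta$ is irreducible, since it is linear in $\alpha$ with coprime
  coefficients. So an element of $A$ vanishes on $\cK_{1,2,n}$ if and
  only if it becomes divisible by $\theta$ after the substitution
  $\gamma = wu$. The multiples of $\theta$ in $A/IA$ are generated by
  the minors
  $\det\left(\begin{smallmatrix} \gamma_i \\
      \gamma_j\alpha \end{smallmatrix}\right) = w_iw_j\theta$. Hence
  the ideal of $\cK_{1,2,n}$ is $J$, and there is a $G$-equivariant
  exact sequence
  \[
  0 \to IA \to J \to M \otimes_S A(-1) \to 0, \qquad
  M = \bigoplus_{e \ge 2} \det L \otimes \Sym^{e-2}L \otimes \Sym^e W,
  \]
  where the $e$th summand has degree $e$. The $\Tor$ groups of the two
  outer terms have degrees $0$ and $1$ in $\alpha$, respectively.
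  Therefore
  \[
  \Tor_i^A(J) = \Tor_i^S(I) \oplus \Tor_i^S(M)(-1).
  \]
  The first summand is given by (F1), and we now compute the second.

  Multiplication by $u_1u_2$ identifies the $S$-module $M$ with
  $\fx\fy/I$. Let $\bK_\bullet = \bigwedge^\bullet(L \otimes W) \otimes S$
  be the Koszul complex, and let $\Omega = \coker(\bK_3 \to \bK_2)$,
  so that $\Tor_i(\Omega) = \bigwedge^{i+2}(L \otimes W)$. Dividing
  $\bK_\bullet$ by the Koszul complexes on $x$ and on $y$ leaves, up
  to a shift by $2$, the tensor product of the resolutions of $\fx$
  and $\fy$. This is the minimal resolution of $\fx\fy$. So we have
  surjections
  \[
  \Omega \to \fx\fy \to M,
  \]
  and on $\Tor_i$ the first is surjective with kernel
  $\bigwedge^{i+2}\langle x \rangle \oplus
  \bigwedge^{i+2}\langle y \rangle$.

  Both $I$ and $\fx\fy$ are generated in degree $2$ and have linear
  resolutions. For such an ideal $I'$, the space $\Tor_i(I')$ is the
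  kernel of the Koszul differential on
  $\bigwedge^i(L \otimes W) \otimes I'_2$. So
  $\Tor_i(I) \to \Tor_i(\fx\fy)$ is injective for all $i$, and its
  cokernel is $\Tor_i(M)$. It follows that
  $\pi_i \colon \bigwedge^{i+2}(L \otimes W) \to \Tor_i(M)$ is
  surjective, with kernel of dimension
  $2\binom{m}{i+2} + (i+1)\binom{m}{i+2}$.

  On generators, $\Omega \to M$ is the natural map
  $\bigwedge^2(L \otimes W) \to \det L \otimes \Sym^2 W$, so $\pi_i$
  is $G$-equivariant. Its kernel contains
  $\bigwedge^{i+2}\langle x \rangle$, and hence contains
  $\bigwedge^{i+2}(\ell \otimes W)$ for every $\ell \in L$. These
  subspaces span $\rD^{i+2}L \otimes \bigwedge^{i+2}W$, which has
  dimension $(i+3)\binom{m}{i+2}$ and is therefore the whole kernel.
  This gives the formula for $\bF_i$. The last nonzero term has
  $i+1 = 2m$, that is, $i = 2n-5$.
\end{proof}

\subsection{Equations for $d=3$.}

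Let $\bL_{2,1}W = \coker(\bigwedge^3 W \to W \otimes \bigwedge^2 W)$
be the Schur module of shape $(2,1)$. Its dimension is
$m\binom{m}{2} - \binom{m}{3} = 2\binom{m+1}{3}$.

\begin{theorem}[{Sam \cite[Theorem 3.6]{sam}}] \label{thm:three}
  For $d=3$, the ideal of $\cK_{1,3,n}$ is $J$. Its spaces of minimal
  generators are the $G$-modules
  \[
  \det L \otimes {\textstyle\bigwedge^3} W, \qquad
  \det L \otimes \bL_{2,1}W, \qquad \det L \otimes \bL_{2,1}W, \qquad
  \det L \otimes \Sym^3 W
  \]
  in degrees $3,4,5,6$, of dimensions $\binom{n-3}{3}$,
  $2\binom{n-2}{3}$, $2\binom{n-2}{3}$, $\binom{n-1}{3}$. The ring
  $\cO_{1,3,n}$ has projective dimension $3n-11$ and regularity $5$.
\end{theorem}

\begin{proof}
  The ring $R$ is the quotient of $A$ by a set of variables. The zero
  set of $J$ is irreducible of codimension $m$, and $\oJ$ is radical
  of codimension at least $m$ by Proposition~\ref{prop:slice}. So
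  Lemma~\ref{lem:section} applies to $A/J$. It shows that $J$ is prime
  and that these variables form a regular sequence on $A/J$. Hence
  \[
  \Tor_i^A(J) \cong \Tor_i^R(\oJ)
  \]
  as graded $\GL(W)$-modules. We already know that $\GL(L)$ acts on
  $\Tor_0^A(J)$ through $\det L$, so from now on we work with $\oJ$.

  \medskip\noindent\emph{Generators.} The ideal $\oJ$ is generated by
  its part $N$ of degree $3$ in $\gamma$, so
  $\Tor_0^R(\oJ) = N/(a,b)N$. Taking degree $3$ parts of ideals of
  $S$, we get a chain
  \[
  E_0 = \Delta_3 \ \subseteq\ E_1 = X_3 \ \subseteq\ E_2 = (Y+Z)_3
  \ \subseteq\ E_3 = P_3 = W^{\otimes 3}.
  \]
  Put $E_{-1} = 0$ and $(\mu_0,\mu_1,\mu_2,\mu_3) = (1,a,ab,a^2b)$.
  Lemma~\ref{lem:columns}(a) gives $(Y \cap Z)_3 = \Delta_3$, so
  Proposition~\ref{prop:slice} gives
  $\ini(N) = \sum_i \mu_i E_i[a,b]$. Each $\mu_i$ divides the next, so
  this is a free $K[a,b]$-module with space of generators
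  $\bigoplus_i \mu_i\,(E_i/E_{i-1})$. A basis of $\ini(N)$ lifts to a
  basis of $N$. Hence the filtration of $N$ by divisibility by powers
  of $b$, which is $\GL(W)$-stable, induces a filtration of $N/(a,b)N$
  with associated graded module $\bigoplus_i \mu_i\,(E_i/E_{i-1})$.
  The summands lie in distinct degrees, so the minimal generators of
  degree $3+i$ form the module $E_i/E_{i-1}$.

  Now $E_0 = \bigwedge^3 W$ and $E_1 = W \otimes \bigwedge^2 W$, so
  $E_1/E_0 = \bL_{2,1}W$. By \eqref{eqn:laplace} we have
  $E_2 = X_3 + Y_3 = X_3 + Y_3 + Z_3$. By Lemma~\ref{lem:columns}(a)
  with the columns permuted, $X_3 \cap Y_3 = \Delta_3$. So
  $E_2/E_1 = Y_3/\Delta_3 \cong \bL_{2,1}W$ and $E_3/E_2 = \Sym^3 W$.

  \medskip\noindent\emph{Projective dimension and regularity.} Filter
  $H = \ini(\oJ)$ by its intersections with the ideals
  $(a^2b) \subset (ab) \subset (b) \subset (a,b) \subset R$. The
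  successive quotients are
  \[
  a^2b\,P[a,b], \qquad ab\,(Y+Z)[b], \qquad b\,(Y \cap Z)[b], \qquad
  a\,X[a], \qquad \Delta,
  \]
  where a variable that is not listed in brackets acts as zero. By
  Lemma~\ref{lem:columns}(b) and (F5), each has $\pd \le 3m-3$ and
  $\reg \le 6$ over $R$. By (F4), the same bounds hold for $\oJ$.

  Both bounds are attained. There is a minimal generator of degree
  $6$, so $\reg \oJ = 6$. The proof of Proposition~\ref{prop:slice}
  shows that $ab(a-b)PR \subseteq \oJ \subseteq PR$. So inverting
  $ab(a-b)$ turns $\oJ$ into the extension of $P$ to a faithfully flat
  $S$-algebra, and $\pd \oJ \ge \pd P = 3m-3$. Thus $A/J$ has
  projective dimension $3m-2 = 3n-11$ and regularity $5$.
\end{proof}

\subsection{The exact sequences.} \label{sec:sequences}

Nothing above depends on this subsection. Together with
Theorems~\ref{thm:two} and~\ref{thm:three}, it recovers
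\cite[Theorem 3.2]{sam}. The middle map of the second sequence is a
divided difference, a device familiar from the study of multiple point
spaces \cite{GM}.

\begin{theorem}[Sam] \label{thm:sequences}
  There are exact sequences of graded $A$-modules
  \begin{gather*}
    0 \to \cO_{1,2,n} \to \tilde{\cO}_{1,2,n} \to \cO_{2,2,n}(-1)
    \to 0, \\
    0 \to \cO_{1,3,n} \to \tilde{\cO}_{1,3,n} \to
    \tilde{\cO}_{2,3,n}(-1) \to \cO_{3,3,n}(-3) \to 0.
  \end{gather*}
\end{theorem}

\begin{proof}
  Put $O = \cO_{1,d,n}$, $C = K[\alpha,\beta,\delta] \cong \cO_{d,d,n}$
  and $\chi(t) = \det(t-\alpha)$. Subscripts $0$ and $+$ will denote
  the parts of degree zero and of positive degree in $\gamma$.

  Let $B$ be the quotient of $A[t]$ by the maximal minors of
  $\left(\begin{smallmatrix} t-\alpha \\
      \gamma \end{smallmatrix}\right)$. After a change of coordinates
  this is a generic matrix, so $B$ is a normal domain by (F1). It is
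  finite over $O$ because $\chi(t) = 0$. It is birational over $O$
  because, where \eqref{eqn:kalman} has rank $d-1$, Cramer's rule
  recovers the eigenvector and hence $t$. So
  $B = \tilde{\cO}_{1,d,n}$. We have $O_0 = C$ and
  $B_0 = C[t]/(\chi)$. The entries of
  $\gamma_i \adj(t-\alpha) = t^{d-1}\gamma_i + \cdots$ are maximal
  minors up to sign, so $B_+ = \sum_{k \le d-2} t^k O_+$. For $d=2$
  this gives $B/O = Ct$, which is the first sequence.

  Let $d=3$ and $B' = \tilde{\cO}_{2,3,n}$. An invariant plane in $L$
  is the kernel of a row vector $u \ne 0$ with $\gamma = wu$ and
  $u\alpha = su$, for some $w$ and some scalar $s$. The pairs
  $(\phi,[u])$ form a vector bundle over $\bP^2$ that maps properly
  and birationally onto $\cK_{2,3,n}$, so $B'$ is its ring of
  functions. The part of degree $e$ in $\gamma$ is
  $\Sym^e W \otimes \rH^0(\Gamma; \cO(e))$, where
  $\Gamma \subset \bP^2_C$ is the smooth subscheme of codimension $2$
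  defined by the cross product $u \times u\alpha$. Its Hilbert--Burch
  resolution is
  \[
  0 \to \cO(-3)^2 \to \cO(-2)^3 \to \cO \to \cO_\Gamma \to 0,
  \]
  where the two copies of $\cO(-3)$ have degrees $1$ and $2$ in
  $\alpha$. Taking cohomology shows that
  $\rH^0(\Gamma; \cO(e)) = (C[u]/(u \times u\alpha))_e$ for $e \ge 1$,
  and that $B'_0$ is a free $C$-module with generators in degrees
  $0,1,2$. Since $\chi$ is irreducible, $B'_0$ contains
  $C[s]/(\chi(s))$, and the two are equal because their Hilbert series
  agree. By (F2), the map $A_+ \to B'_+$ is surjective, and its kernel
  is generated by the entries of the vectors
  $\gamma_i \times \gamma_j$ and $\gamma_i\alpha \times \gamma_j$.

  Let $\psi(t) = \chi(t)/(t-s) \in B'[t]$, the characteristic
  polynomial of $\alpha$ on $\ker u$. It divides every maximal minor
  of $\left(\begin{smallmatrix} t-\alpha \\
      \gamma \end{smallmatrix}\right)$, as one sees at each point by
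  extending a basis of $\ker u$ to a basis of $L$. So there is a ring
  map $B \to B'[t]/(\psi) = B' \oplus B't$. Taking the coefficient of
  $t$ defines an $A$-linear map $\partial \colon B \to B'(-1)$ with
  \[
  \partial(1) = 0, \qquad \partial(t) = 1, \qquad
  \partial(t^2) = \tr\alpha - s.
  \]
  In degree $0$ in $\gamma$, its kernel is $C$ and its cokernel is
  $(Cs^2)(-1) = C(-3)$.

  Every element of $B_+$ has the form $f+gt$ with $f,g \in A_+$, and
  $\partial(f+gt) = g$. So $B_+ \to B'_+$ is surjective. To see that
  its kernel is $O_+$, we must check that $gt \in O$ for each of the
  generators $g$ of $\ker(A_+ \to B'_+)$. For the column vector
  $v = \gamma_i \times \gamma_j$, the entries of $(t-\alpha)v$ are
  maximal minors, so $tv = \alpha v$ and $t^2v = \alpha^2 v$ have
  entries in $O$. Finally, in $B$ we have
  \[
  0 = \gamma_i \adj(t-\alpha) = t^2\gamma_i +
  t\bigl(\gamma_i\alpha - (\tr\alpha)\gamma_i\bigr) +
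  \gamma_i \adj(\alpha).
  \]
  Taking the cross product with $\gamma_j$ shows that
  $t(\gamma_i\alpha \times \gamma_j)$ has entries in $O$ as well.
\end{proof}

\end{document}
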